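\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lsd}{lsd}
\DeclareMathOperator{\msd}{msd}
\newcommand{\Qbar}{\overline{\mathbb Q}}

\title{The State Complexity of the Least Sequence in the Orbit Closure of an Automatic Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allouche, Rampersad, and Shallit proved that the lexicographically least sequence in the orbit closure of a $k$-automatic sequence is $k$-automatic. Their construction bounds the number of states by a tower of three exponentials. We determine the true growth rate, for every base and every output alphabet. If automata read the least significant digit first, then $n$ states and $d$ output letters lead to $d^{\,n+O(\sqrt{n\log n})}$ states in the worst case, with matching upper and lower bounds. If they read the most significant digit first, the worst case is $\exp\exp((1+o(1))\sqrt{n\log n})$. In the second convention each individual term of the least sequence can nevertheless be computed in polynomial time.
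\end{abstract}

\section{Introduction}

Let $k\ge2$, $\Sigma_k=\{0,\ldots,k-1\}$, and $\Delta=\{0,\ldots,d-1\}$ with $d\ge2$. A sequence ${\bf a}=(a_i)_{i\ge0}$ over $\Delta$ is \emph{$k$-automatic} if a deterministic finite automaton with output (DFAO) computes $a_i$ from any base-$k$ representation of $i$, leading zeros being allowed. The automaton may start with the least or with the most significant digit. We write $\lsd({\bf a})$ and $\msd({\bf a})$ for the smallest number of states in the two conventions. It is standard \cite{AS} that $\lsd({\bf a})$ is the cardinality of the \emph{kernel}
\[
\{(a_{k^rj+e})_{j\ge0}\ :\ r\ge0,\ 0\le e<k^r\},
\]
and that $\msd({\bf a})$ is the number of classes of the relation
\begin{equation}\label{nerode}
j\equiv j'\quad\Longleftrightarrow\quad a_{k^rj+e}=a_{k^rj'+e}\ \text{ for all } r\ge0,\ 0\le e<k^r .
\end{equation}

Let $\sigma$ denote the shift. The \emph{orbit closure} of $\bf a$ is the closure of $\{\sigma^i{\bf a}:i\ge0\}$. We call its lexicographically least element the \emph{least sequence} of $\bf a$, and denote it by $\bf b$. Each prefix of $\bf b$ is the least factor of $\bf a$ of that length. For example, the Thue--Morse sequence ${\tt 01101001}\cdots$ needs two states, and its least sequence ${\tt 00101100}\cdots$ needs three when the least significant digit is read first.

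Allouche, Rampersad, and Shallit \cite{ARS} proved that $\bf b$ is $k$-automatic whenever $\bf a$ is. Their proof applies the subset construction three times in succession to an automaton with $O(n^4)$ states, where $n=\lsd({\bf a})$. It therefore bounds $\lsd({\bf b})$ by a tower of three exponentials. Currie, Rampersad, Saari, and Zamboni \cite{CRSZ} later proved that least sequences are morphic for primitive morphic words and for binary pure morphic words, among others. The state complexity of simpler operations on automatic sequences, such as shifts and linear subsequences, has been studied in \cite{ZB,MRS,MPSV}. For the least sequence we know of no earlier estimate beyond the one implicit in \cite{ARS}.

Let $\mathcal L_{k,d}(n)$ be the maximum of $\lsd({\bf b})$ over all $\bf a$ with $\lsd({\bf a})\le n$. Define $\mathcal M_{k,d}(n)$ in the same way using $\msd$. Our main result is the following.

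\begin{theorem}\label{main}
Fix $k\ge2$, and let $n\to\infty$.
\begin{itemize}
\item[(a)] For every fixed $d\ge2$ we have
\[
\mathcal L_{k,d}(n)=d^{\,n+O(\sqrt{n\log n})}.
\]
Moreover, $\mathcal L_{k,d}(n)=d^{(1+o(1))n}$ uniformly for $2\le d\le n$.
\item[(b)] Uniformly for $d\ge2$ we have
\[
\log\log\mathcal M_{k,d}(n)=(1+o(1))\sqrt{n\log n}.
\]
\end{itemize}
\end{theorem}

An $n$-state DFAO has at most $n$ distinct outputs, so part (a) covers all alphabets. With no restriction on the alphabet the worst case is $n^{(1+o(1))n}$. We do not determine the second-order term in (a), or even its sign.

In Section~\ref{periodicity} we prove a periodicity theorem for finite monoids of matrices. The closest result we know is that of Fleischer and Shallit \cite{FS}: the least words of each length in a regular language with $n$ states are recognized with $2^{\Theta(\sqrt{n\log n})}$ states in the worst case. Comparing two blocks of an automatic sequence involves an automaton on pairs of states, and applying their bound to it would put $n^2$ in place of $n$. We avoid this loss by using a theorem of Roques \cite{Roques} on Mahler systems.

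In Section~\ref{orbit} we combine the periodicity theorem with the induced orders of \cite{CRSZ} to obtain the upper bounds. The lower bounds are proved in Sections~\ref{lsdsec} and~\ref{msdsec}. Section~\ref{applications} gives two algorithms.

\section{Periodicity}\label{periodicity}

In this section $M_0,\ldots,M_{k-1}$ are rational $n\times n$ matrices that generate a finite monoid. For $w=w_1\cdots w_r\in\Sigma_k^r$ put $M_w=M_{w_1}\cdots M_{w_r}$ and $[w]=\sum_i w_ik^{r-i}$. Given a rational row vector $x$ and a rational column vector $\gamma$, list the numbers $xM_w\gamma$, $w\in\Sigma_k^r$, in the lexicographic order of $w$. Let $\lambda_r(x,\gamma)$ be the first nonzero number in the list, or $0$ if there is none.

Let $G(n)$ be the largest least common multiple of a set of positive integers $e$ with $\sum\varphi(e)\le n$, where $\varphi$ is Euler's function. This is the largest finite order of an element of $GL_n(\mathbb Z)$, and Levitt and Nicolas \cite{LN} proved that
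\begin{equation}\label{landau}
\log G(n)\sim\sqrt{n\log n}.
\end{equation}

\begin{theorem}\label{period}
There is a positive integer $P\le G(n)$ such that $\lambda_{r+P}(x,\gamma)=\lambda_r(x,\gamma)$ for all $r\ge4n^3$ and all $x,\gamma$.
\end{theorem}

We bound the preperiod and the period separately. The first argument uses normal words, a familiar device in combinatorial ring theory, and the method of Morse and Hedlund.

\begin{lemma}\label{preperiod}
There is an integer $\Omega\ge1$ such that $\lambda_{r+\Omega}(x,\gamma)=\lambda_r(x,\gamma)$ for all $r\ge4n^3$ and all $x,\gamma$.
\end{lemma}

\begin{proof}
Put $c=n^2$. Call $w$ \emph{normal} if $M_w$ is not in the span of the matrices $M_{w'}$ with $|w'|=|w|$ and $w'<w$. There are at most $c$ normal words of each length, and factors of normal words are normal. The first word $w$ of length $r$ with $xM_w\gamma\ne0$ is normal.

Let $r\ge4n^3$. The \emph{middle} of a word of length $r$ is what remains after deleting its first $c$ and last $c$ letters. Let $W_r$ be the set of words of length $r$ whose middle has a period at most $c$. We claim that every normal word $w$ of length $r$ is in $W_r$.

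For $0\le j\le c$, count the distinct factors of $w$ of length $j$ starting at positions $1,\ldots,r-c$. These counts are nondecreasing and lie in $[1,c]$, so the counts for some $j<c$ and for $j+1$ are equal. At these positions, then, the factor of length $j$ determines the factor of length $j+1$. Two positions $i<i'\le c+1$ carry the same factor of length $j$. By induction, $w_{i+l}=w_{i'+l}$ as long as $i'+l\le r-c$. This proves the claim. Hence $\lambda_r(x,\gamma)$ can be computed using only the words of $W_r$.

Choose $e\ge1$ such that the powers of every $T$ in the monoid are ultimately periodic with period $e$. The minimal polynomial of $T$ has degree at most $n$, so $T^{n+e}=T^n$. Put $\Omega=e\cdot c!$.

The middle of a word in $W_r$ is a prefix of some $u^\omega$ with $|u|\le c$, and its length is at least $\max(2c,nc)$. By the theorem of Fine and Wilf, two such infinite words are equal if their first $2c$ letters agree. Lengthening the middle periodically by $\Omega$ letters is therefore an order-preserving bijection $W_r\to W_{r+\Omega}$. It replaces a power $u^j$ with $j\ge n$ by $u^{j+\Omega/|u|}$, so it preserves $M_w$.
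\end{proof}

Let $\mathcal H$ be the field of \emph{Hahn series} $\sum_{\alpha\in\mathbb Q}c_\alpha z^\alpha$ with coefficients in $\Qbar$ and well-ordered support. The valuation of a nonzero series is the least element of its support. The map $f(z)\mapsto f(z^k)$ is an automorphism of $\mathcal H$.

\begin{theorem}[Roques \cite{Roques}]\label{roques}
For every $A\in GL_s(\Qbar(z))$ there is $F\in GL_s(\mathcal H)$ such that $F(z^k)A(z)F(z)^{-1}\in GL_s(\Qbar)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{period}]
The idea is to express the generating polynomial of the list through the powers of a single constant matrix.

Put $M(z)=\sum_eM_ez^e$, and define $\Theta y=y(z^k)M(z)$ for row vectors $y\in\mathcal H^n$. For constant $x$ we have
\[
(\Theta^rx)\gamma=\sum_{w\in\Sigma_k^r}xM_w\gamma\;z^{[w]},
\]
so $\lambda_r(x,\gamma)$ is the lowest nonzero coefficient of this polynomial.

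The images of the powers of $\Theta$ form a decreasing chain of $\mathcal H$-subspaces, which stabilizes at $V=\Theta^n(\mathcal H^n)$. If $V=0$ we take $P=1$. Otherwise $\Theta$ is bijective on $V$. The space $V$ has a basis of polynomial vectors, in which $\Theta$ is given by a matrix in $GL_s(\Qbar(z))$, where $s=\dim V\le n$. By Theorem~\ref{roques}, there are a matrix $E$ whose rows form a basis of $V$ and a matrix $C\in GL_s(\Qbar)$ with
\[
E(z^k)M(z)=CE(z).
\]

We claim that a nonzero $\mu\in\Qbar$ is an eigenvalue of $C$ if and only if $\Theta y=\mu y$ has a nonzero solution. A left eigenvector $\xi$ gives the solution $\xi E$. Conversely, a solution lies in $V$, so it equals $hE$ with $h(z^k)C=\mu h(z)$. The support $S$ of $h$ satisfies $kS=S$ and is well ordered. Thus $S=\{0\}$, and $h$ is an eigenvector.

Since $M(z)$ has rational coefficients, the claim shows that the set of eigenvalues of $C$ is closed under Galois conjugation. Let $P$ be the least common multiple of the orders of those eigenvalues that are roots of unity. Each order $e$ accounts for $\varphi(e)$ distinct eigenvalues, so $P\le G(n)$. The only root of unity that can be an eigenvalue of $C^P$ is $1$.

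Now fix $x$ and $\gamma$, and write $\Theta^nx=hE$ and $g=E\gamma$. By Gaussian elimination on the entries, write $h=\sum_ih_i\xi_i$ and $g=\sum_jg_j\eta_j$, where the sums are finite and $\xi_i,\eta_j$ are constant vectors. We may take the $h_i$ and $g_j$ to be series with leading coefficient $1$ and with valuations $\alpha_1<\alpha_2<\cdots$ and $\beta_1<\beta_2<\cdots$, respectively. Then
\begin{equation}\label{expansion}
(\Theta^{n+r}x)\gamma=h(z^{k^r})\,C^r g(z)=\sum_{i,j}(\xi_iC^r\eta_j)\,h_i(z^{k^r})\,g_j(z).
\end{equation}
For large $r$ the valuations $k^r\alpha_i+\beta_j$ are strictly increasing in the lexicographic order of $(i,j)$.

Restrict $r$ to a progression $r_0+P\ell$, $\ell\ge0$. If all the sequences $\xi_iC^r\eta_j$ vanish identically on it, then so does $\lambda_{n+r}(x,\gamma)$. Otherwise consider the first one that does not, and call it $c(\ell)$. For large $\ell$, the number $c(\ell)$ is the coefficient of $z^{k^r\alpha_i+\beta_j}$ in \eqref{expansion}. The monoid is finite, so $c(\ell)$ takes finitely many values.

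This sequence satisfies the linear recurrence given by the characteristic polynomial of the invertible matrix $C^P$. It is therefore periodic, and hence a combination of sequences $\zeta^\ell$ in which $\zeta$ is both a root of unity and an eigenvalue of $C^P$. So $c(\ell)$ is a nonzero constant, and it equals $\lambda_{n+r}(x,\gamma)$ for large $\ell$.

Thus $\lambda_r(x,\gamma)$ is ultimately periodic with period $P$. For $r\ge4n^3$ and large $\ell$, Lemma~\ref{preperiod} gives
$\lambda_{r+P}=\lambda_{r+P+\ell\Omega}=\lambda_{r+\ell\Omega}=\lambda_r$ at $(x,\gamma)$.
\end{proof}

\section{The orbit closure}\label{orbit}

Put $H(n)=4n^3+G(n)$. By \eqref{landau}, the next theorem gives all the upper bounds in Theorem~\ref{main}.

\begin{theorem}\label{upper}
If $\lsd({\bf a})\le n$ or $\msd({\bf a})\le n$, then $\lsd({\bf b})\le 2n\,d^{\,n}H(n)$. If $\msd({\bf a})\le n$, then also $\msd({\bf b})\le n^{2nH(n)}$.
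\end{theorem}

We treat the two conventions together. We may assume that the minimal DFAO has exactly $n$ states. In either convention there are row vectors $u_j\in\mathbb Q^n$, matrices $M_e$ generating a finite monoid, and a column vector $\gamma$, such that
\[
u_{kj+e}=u_jM_e\quad(e\in\Sigma_k),\qquad a_j=u_j\gamma .
\]
Let $A=\{u_j:j\ge0\}$ and $D=\{M_w\gamma:w\in\Sigma_k^*\}$.
\begin{itemize}
\item If $n=\msd({\bf a})$, then $u_j$ is the unit vector of the state reached on input $j$, the $M_e$ are the transition matrices, and $\gamma$ lists the outputs. Here $|A|\le n$ and $|D|\le d^n$.
\item If $n=\lsd({\bf a})$, then $u_j$ lists the $j$th terms of the $n$ kernel sequences. Each column of $M_e$ is a unit vector, and so is $\gamma$. Here $|A|\le d^n$ and $|D|\le n$.
\end{itemize}

We regard ${\bf u}=(u_j)$ as a sequence over the alphabet $A$. Let $\Phi_r$ be the morphism sending $\alpha\in A$ to the word $(\alpha M_w\gamma)_{w\in\Sigma_k^r}$ of length $k^r$. Then ${\bf a}=\Phi_r({\bf u})$ for every $r$. Define a total preorder on $A$ by
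\[
\alpha\preceq_r\beta\quad\Longleftrightarrow\quad\Phi_r(\alpha)\le\Phi_r(\beta).
\]
This holds exactly when $\lambda_r(\alpha-\beta,\gamma)\le0$. By Theorem~\ref{period}, there are at most $H(n)$ distinct preorders $\preceq_r$.

The following lemma adapts the desubstitution argument of \cite{CRSZ}. We use preorders because $\Phi_r$ need not be injective.

\begin{lemma}\label{desub}
There is a set $Y$ of at most $|A|H(n)$ sequences over $A$ with the following property. For every $r\ge0$ we have ${\bf b}=\sigma^c\Phi_r({\bf y})$ for some ${\bf y}\in Y$ and $0\le c<k^r$.
\end{lemma}

\begin{proof}
Let $X$ be the orbit closure of $\bf u$. For $\alpha\in A$, consider the sequences ${\bf x}\in X$ that begin with $\alpha$ and minimize $\Phi_r({\bf x})$. They exist by compactness, and the set of them depends only on $\alpha$ and $\preceq_r$. Choose one for each such pair, and let $Y$ be the set of chosen sequences.

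By compactness again, the orbit closure of $\bf a$ is $\{\sigma^c\Phi_r({\bf x}):{\bf x}\in X,\ 0\le c<k^r\}$. Write ${\bf b}=\sigma^c\Phi_r({\bf x})$, and let $\bf y$ be the sequence chosen for $(x_0,\preceq_r)$. Then $\Phi_r({\bf y})\le\Phi_r({\bf x})$, and these two sequences share their first $k^r$ letters. Hence $\sigma^c\Phi_r({\bf y})\le{\bf b}$, and equality holds by the minimality of $\bf b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Given $r$ and $0\le e<k^r$, take $\bf y$ and $c$ from Lemma~\ref{desub}. Write $c+e=\varepsilon k^r+[w]$ with $\varepsilon\in\{0,1\}$ and $|w|=r$. Then
\[
b_{k^rj+e}=y_{j+\varepsilon}\,M_w\gamma\qquad(j\ge0).
\]
So each kernel sequence of $\bf b$ is determined by an element of $Y\times\{0,1\}\times D$, and
\begin{equation}\label{size}
\lsd({\bf b})\le2|A|\,|D|\,H(n)\le 2n\,d^{\,n}H(n).
\end{equation}
The same identity shows that the class of $j$ under the relation \eqref{nerode} for $\bf b$ is determined by the family $(y_j,y_{j+1})_{{\bf y}\in Y}$. Hence $\msd({\bf b})\le|A|^{2|Y|}$.
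\end{proof}

Both lower bounds use the following way of comparing shifts. Fix a power $K$ of $k$, and write $z_0,z_1,\ldots$ for the base-$K$ digits of an integer $z\ge0$, least significant first. \emph{Stage $m$} of $z$ is the set of integers $i>z$ whose most significant disagreement with $z$ is in digit $m$. The stages are consecutive, possibly empty, intervals that partition the integers greater than $z$.

We say that $z+j$ and $z'+j$ \emph{correspond}. Suppose that $z$ and $z'$ agree in digits $0,\ldots,m$. Then their stages $0,\ldots,m$ correspond, and corresponding integers in these stages agree in digits $0,\ldots,m$.

\section{Least significant digit first}\label{lsdsec}

We construct a sequence whose least factors occur only at positions whose digits spell out a counter running through about $d^n$ values. One cycle of about $n$ states compares consecutive values of the counter, and all the other parts of the automaton are small. Implied constants in this section depend only on $k$, unless stated otherwise.

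\begin{theorem}\label{counter}
Let $h,B\ge1$, $L=dh$, and $N=B(L+1)$. Suppose that $4\lceil\log_2d\rceil+7\le t<N$ and $\gcd(t,N)=1$. Then there is a sequence $\bf a$ over $\Delta$ with
\[
\lsd({\bf a})\le N+O((L+B)t)\qquad\text{and}\qquad
\lsd({\bf b})\ge\Bigl(\frac{L!}{(h!)^d}\Bigr)^{B}-4 .
\]
\end{theorem}

We first reduce the task to constructing many sequences whose kernels overlap.

\begin{lemma}\label{interleave}
Let $\bf f$ be a sequence over the lexicographically ordered alphabet $\Delta^s$. Call its coordinate sequences \emph{tracks}, and suppose that the union of their kernels has $n_0$ elements. Then there is a sequence $\bf a$ over $\Delta$ with $\lsd({\bf a})\le n_0+O(s)$ such that the kernel of $\bf b$ contains every track of the least sequence of $\bf f$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the least power of $k$ that is at least $2s+3$. Obtain $\bf a$ from $\bf f$ by replacing each letter $(c_1,\ldots,c_s)$ with the word $00\,1c_1\,1c_2\cdots1c_s\,1\cdots1$ of length $\kappa$. This replacement preserves order, and $00$ occurs in $\bf a$ exactly at the multiples of $\kappa$. So $\bf b$ is the image of the least sequence of $\bf f$. The kernel of $\bf a$ consists of fewer than $\kappa$ sequences with $k^r<\kappa$, two constant sequences, and the kernels of the tracks.
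\end{proof}

\subsection{The construction}

Put $K=k^t$. From now on, ``digit'' means a base-$K$ digit unless we say otherwise.

\emph{Symbols.} We use two \emph{separators} $\star$ and $\bullet$, and \emph{data symbols} $(x,y)\in\Delta^2$, each of which may be marked or unmarked. We call $x$ and $y$ the \emph{entries}, and give the separators the entries $x=y=0$.

A symbol is described by $2\lceil\log_2d\rceil+2$ bits, the extra two giving its kind. Its \emph{codeword} is the following string of $t$ base-$k$ digits, least significant first: $110$, then these bits each followed by $0$, then padding zeros. We identify a symbol with the resulting base-$K$ digit, which is never $0$, $1$, or $K-1$. In a concatenation of codewords and zeros, $11$ occurs exactly at the beginnings of the codewords.

\emph{Admissible integers.} Let $\Gamma$ be the set of words of length $L$ containing each letter of $\Delta$ exactly $h$ times. Its least element is $g_0=0^h1^h\cdots(d-1)^h$.

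A \emph{block} is a separator followed by $L$ data symbols whose $x$-entries and $y$-entries form two words of $\Gamma$. A \emph{row} is a succession of $B$ blocks satisfying three conditions.
\begin{itemize}
\item Its first separator is $\star$, and the others are $\bullet$.
\item Its $x$-word is lexicographically smaller than its $y$-word. Here both words are formed from the data symbols, and so belong to $\Gamma^B$.
\item The first data symbol with $x\ne y$ is marked, and no other is.
\end{itemize}
An integer $z$ is \emph{admissible} if $z_0=0$ and $z_1z_2\cdots$ consists of finitely many rows (possibly none) followed by zeros. Number its blocks from $0$, continuing across rows. Block $\beta$ occupies digits $m_\beta+1,\ldots,m_{\beta+1}$, where $m_\beta=\beta(L+1)$. We denote its two words by $X_\beta$ and $Y_\beta$.

We now define the tracks of $\bf f$, in order of precedence.

\emph{The checks.} Consider the following $2d+2$ partial automata on symbols. Transitions not listed are undefined. In each automaton the initial state is the only final state.
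\begin{itemize}
\item[(i)] For each $c\in\Delta$ and each of the two entries, there is an automaton with states $0,\ldots,h$ and initial state $h$. A separator sends $h$ to $0$. A data symbol with that entry equal to $c$ sends $j$ to $j+1$ for $j<h$. Other data symbols fix all states.
\item[(ii)] The states are $1,\ldots,B$, and $B$ is initial. The symbol $\star$ sends $B$ to $1$, the symbol $\bullet$ sends $j$ to $j+1$ for $j<B$, and data symbols fix all states.
\item[(iii)] The states are ``equal'' and ``less'', and ``less'' is initial. The symbol $\star$ sends ``less'' to ``equal'', and $\bullet$ fixes both states. An unmarked data symbol fixes ``less'', and also fixes ``equal'' if $x=y$. A marked one with $x<y$ sends ``equal'' to ``less''.
\end{itemize}
Each automaton gives a track. Its value at $i$ is $0$ if $i_0=0$ and $i_1i_2\cdots$ is an accepted word followed by zeros, and $1$ otherwise. All the checks vanish at $i$ if and only if $i$ is admissible.

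Every symbol acts injectively in each of these automata. Consequently,
\begin{equation}\label{unique}
\text{in each automaton, a given word is accepted from at most one state.}
\end{equation}

\emph{The marker.} The next track is $q$, where $q(i)=0$ if the lowest nonzero digit of $i$ is $1$, and $q(i)=1$ otherwise.

\emph{The probes.} Let $\mu$ be the position of the lowest nonzero digit of $i$. If $i_{\mu+1}$ is a separator, the \emph{window} of $i$ is the maximal run of data symbols beginning at digit $\mu+2$. Otherwise, or if $i=0$, the window is empty. The last $2L$ tracks are as follows. Each takes the value $d-1$ whenever an object in its definition does not exist.
\begin{itemize}
\item For $l=1,\ldots,L$, a \emph{near probe} gives the $y$-entry of the $l$th symbol of the window.
\item For $(c,l)\in\Delta\times\{1,\ldots,h\}$, in lexicographic order, a \emph{far probe} selects the $l$th symbol of the window having $y=c$. Suppose that this is digit $\nu$. The probe inspects the base-$k$ positions $t\nu+N,\ t\nu+2N,\ldots$ and stops at the first one where $11$ begins. Its value is the $x$-entry of the codeword beginning there.
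\end{itemize}

\emph{Counting states.} We count the states of a single machine that reads base-$k$ digits and has one initial state for each track. Each state determines a function of the unread digits, so this count bounds the union of the kernels.

Recognizing a codeword, finding its kind, and comparing an entry with a fixed letter require only bounded memory besides the position in the codeword. Thus each state in (i) or (ii) costs $O(t)$ states. Check (iii) costs $O(dt)$ states, and the marker costs $O(t)$.

Each probe needs $O(t)$ states of its own to reach the window. The countdowns on $l$ and on $(c,l)$ are shared between the probes and cost $O(Lt)$ states in all. Reading off an entry costs $O(dt)$ states. Finally, all the far probes share one cycle of $N$ states, with one extra state for detecting $11$. They enter this cycle after reading digit $\nu$, which is possible because $t<N$.

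The total is $N+O((L+B)t)$, and there are $O(L)$ tracks.

\subsection{The least sequence}

List $\Gamma^B$ as $W_0<W_1<\cdots<W_R$. We may assume that $R\ge4$, since the lower bound in Theorem~\ref{counter} is otherwise trivial. Let $z^*$ be the admissible integer with rows $0,\ldots,R-1$ in which row $\rho$ has $x$-word $W_\rho$ and $y$-word $W_{\rho+1}$. Write $X^*_\beta,Y^*_\beta$ for the words of its blocks. Then $X^*_{\beta+B}=Y^*_\beta$ for $\beta<(R-1)B$.

\begin{lemma}\label{forcing}
The least sequence of $\bf f$ agrees with $\sigma^{z^*}{\bf f}$ up to the end of stage $(R-1)N-1$ of $z^*$.
\end{lemma}

\begin{proof}
We show that every shift $\sigma^z{\bf f}$ either has this prefix or is larger than $\sigma^{z^*}{\bf f}$. If $z$ is not admissible, the checks give ${\bf f}(z)>{\bf f}(z^*)$. So let $z$ be admissible. Then ${\bf f}(z)={\bf f}(z^*)$, since at both integers the checks vanish, the marker is $1$, and the window is empty.

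Let $\Pi_\beta(z)\in\Delta^{2L}$ list the probes at the first integer of stage $m_\beta$ of $z$. The lowest nonzero digit of that integer is digit $m_\beta$, and its higher digits are those of $z$. If $z$ has no block $\beta$, then $\Pi_\beta(z)=(d-1)^{2L}$. Otherwise the window consists of the data symbols of block $\beta$, and the near probes give $Y_\beta$.

Because $\gcd(t,N)=1$, a far probe that selects digit $\nu$ first meets the boundary of a digit at digit $\nu+N$. So the far probes give a rearrangement of $X_{\beta+B}$, or $(d-1)^L$ if that block does not exist. In either case they give a word that is at least $g_0$. Equality holds if and only if block $\beta+B$ exists and $X_{\beta+B}=Y_\beta$. In particular,
\[
\Pi_\beta(z^*)=Y^*_\beta\,g_0\qquad(\beta<(R-1)B).
\]
Take the largest $\beta\le(R-1)B$ such that $\Pi_\alpha(z)=\Pi_\alpha(z^*)$ for all $\alpha<\beta$. Then the blocks below exist in $z$, and
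\begin{equation}\label{known}
Y_\alpha=Y^*_\alpha\quad\text{and}\quad X_{\alpha+B}=X^*_{\alpha+B}\qquad(\alpha<\beta).
\end{equation}

\emph{Step 1: $z$ and $z^*$ agree in digits $0,\ldots,m_\beta$.} Separators are determined by position, and marks by the entries up to that point. By \eqref{known} it remains to consider the $x$-entries of row $0$. If $\beta\ge B$, the $y$-word of that row is $W_1$, so its smaller $x$-word is $W_0$. If $0<\beta<B$, the $y$-word begins with $g_0^\beta$, and so must the $x$-word.

\emph{Step 2: the checks and the marker agree on stages $m\le m_\beta$.} Let $i$ and $i^*$ be corresponding integers in stage $m$. They agree in digits $0,\ldots,m_\beta$, and $i_m\ne0$. So the marker agrees. For $m=0$ all checks equal $1$. For $m\ge1$, by \eqref{unique}, a check vanishes at $i$ if and only if $i_0=0$ and $i_1\cdots i_m$ is a word of symbols leading to the same state as $z_1\cdots z_m$. The condition for $i^*$ is identical.

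\emph{Step 3: the probes agree on stages $m<m_\beta$.} Digit $m_\beta+1$ is not a data symbol in $i$ or in $i^*$. Hence their windows coincide and lie within digits $0,\ldots,m_\beta$. So the near probes agree. A far probe either selects nothing in both integers, or selects the same digit $\nu$ in both, with $1\le\nu\le m_\beta$.

Suppose that it stops at a base-$k$ position less than $t(m+1)$ in one of the integers. It has then read nothing beyond digit $m+1\le m_\beta$, so it behaves identically in the other.

Otherwise, let $\nu'$ be the least of $\nu+N,\nu+2N,\ldots$ that exceeds $m$. Then $1\le\nu'-N\le m_\beta$, so digit $\nu'$ lies in one of the blocks $B,\ldots,B+\beta-1$. Above digit $m$ both integers consist of codewords and zeros, so the probe stops at digit $\nu'$ in both. By \eqref{known} it returns the same value.

If $\beta=(R-1)B$, then $m_\beta=(R-1)N$ and we are done. Otherwise the first difference between the two shifts is the difference between $\Pi_\beta(z)$ and $\Pi_\beta(z^*)$.

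\emph{Step 4: $\Pi_\beta(z)>\Pi_\beta(z^*)$.} This is clear if $z$ has no block $\beta$. Otherwise let this block lie in row $\rho$. The $x$-word of that row is at least $W_\rho$: trivially if $\rho=0$, and by \eqref{known} if $\rho\ge1$. So its $y$-word is at least $W_{\rho+1}$. The two words agree before block $\beta$, whence $Y_\beta\ge Y^*_\beta$. The far probes give at least $g_0$. Thus $\Pi_\beta(z)\ge\Pi_\beta(z^*)$, and they are unequal by the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Apply Lemma~\ref{interleave} to $\bf f$. Let $q'$ be the marker track of the least sequence of $\bf f$. Since $R+1=(L!/(h!)^d)^B$, it suffices to find $R-3$ distinct sequences in the kernel of $q'$.

No digit of $z^*$ is $K-1$, so Lemma~\ref{forcing} gives $q'(j)=q(z^*+j)$ for $j\le K^{(R-1)N-1}$. For $1\le\rho\le R-3$ put
\[
m=\rho N+1,\qquad v_\rho=\lfloor z^*/K^m\rfloor+1,\qquad e=K^mv_\rho-z^*.
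\]
Then $0<e<K^m$. Using $q(Ki)=q(i)$ and $N\ge3$, we obtain
\[
q'(K^mj+e)=q(v_\rho+j)\qquad(0\le j<K^{N+1}).
\]
The rows of $z^*$ are distinct, so the $v_\rho$ are distinct modulo $K^N$.

Given $\rho\ne\rho'$, consider the two values $j<K^{N+1}$ for which $v_\rho+j$ is congruent to $K^N$ or to $2K^N$ modulo $K^{N+1}$. They give different values of $q(v_\rho+j)$. They give the same value of $q(v_{\rho'}+j)$, because $v_{\rho'}+j$ has the same nonzero residue modulo $K^N$ for both. So these $R-3$ kernel sequences are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Only the lower bounds remain. The central multinomial coefficient is the largest one, so
\[
\frac{L!}{(h!)^d}\ge d^L\Big/\binom{L+d}{d}\ge\frac{d^L}{(3(h+1))^d}.
\]
Choose a prime $t\ge4\lceil\log_2d\rceil+7$ with $t=O(\log d)$. For any $h_0$, at least one $h\in\{h_0,h_0+1\}$ satisfies $t\nmid dh+1$. With this $h$, take the largest $B$ not divisible by $t$ for which Theorem~\ref{counter} guarantees $\lsd({\bf a})\le n$. For the choices of $h_0$ below and large $n$, such a $B$ exists, $N>t$, and $BL=n-O(Lt+nt/L)$. Therefore
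\[
\log_d\mathcal L_{k,d}(n)\ge n-O\Bigl(Lt+\frac{nt}{L}+\frac{n\log h}{h}\Bigr).
\]

For fixed $d$, take $h_0=\lceil\sqrt{n\log n}\,\rceil$. The error is then $O(\sqrt{n\log n})$, with a constant depending on $k$ and $d$. For $d\le n/\log^3n$, take $h_0=\lceil n/(d\log^2n)\rceil\ge\log n$. The error is then $O(n\log\log n/\log n)$, uniformly in $d$. For $n/\log^3n<d\le n$, use only $d'=\lfloor n/\log^3n\rfloor$ letters and note that $\log d'\sim\log d$.
\end{proof}

\section{Most significant digit first}\label{msdsec}

In this convention a shift by a large constant can be very costly, as is discussed in \cite{ZB,MRS,MPSV}. We use the classical device of disjoint cycles of prime lengths to force the least sequence to imitate a very large shift.

\begin{theorem}\label{primes}
Let $p_1,\ldots,p_s$ be distinct primes other than $3$, where $s\ge1$, and let $P$ be their product. There is a binary sequence $\bf a$ with
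\[
\msd({\bf a})\le p_1+\cdots+p_s+s+O_k(1)\qquad\text{and}\qquad\msd({\bf b})\ge2^{P-1}.
\]
\end{theorem}

\begin{proof}
Let
\[
U=\{1^{i-1}0^j\ :\ 1\le i\le s,\ j\ge1,\ p_i\nmid i-1+j\}\subseteq\Sigma_k^*.
\]
This language is recognized by a path of $s$ states, cycles of lengths $p_1,\ldots,p_s$, and a dead state. For $m\ge1$, it contains a word of length $3m$ if and only if $P\nmid m$. Indeed, if $i$ is least with $p_i\nmid3m$, then $3m\ge2^{i-1}\ge i$, so a suitable $j\ge1$ exists. The converse is clear.

Put $K=k^3$. For $0\le e<K$ let $\bar e$ be the base-$k$ representation of $e$ of length three, most significant digit first. Let $S=1\{\bar0,\bar2\}^*$ and
\[
E=S\,\bar0\,\{\bar0,\bar1\}\ \cup\ S\,\bar0\,\{\bar1,\bar3\}\,U\ \cup\ S\,\bar2\,\bar4\,\bar0^+\ \cup\ S\,\bar5\,\{\bar0,\bar1,\bar2\}^*\,\bar0 .
\]
Set $a_i=0$ if the canonical base-$k$ representation of $i$ is in $E$, and $a_i=1$ otherwise. After the leading $1$, an automaton reads groups of three until it finds one other than $\bar0$ and $\bar2$. That group and its predecessor determine how it continues. So it needs only $O_k(1)$ states besides those for $U$.

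Every word of $E$ ends in $0$, except those of $S\bar0\bar1$. Also, no word of $S\bar0\bar2$ is in $E$. Hence $00$ occurs in $\bf a$ exactly at the positions represented by words of $S\bar0\bar0$. Call these positions \emph{candidates}. In base $K$ they consist of a leading $1$ followed by digits in $\{0,2\}$, the last two being $0$. One candidate is
\[
z=K^{2P+2}+2K^{2P+1}+2K^{P+1}.
\]
For $1\le m\le2P$, its digit $z_{m+1}$ is $2$ if $P\mid m$ and $0$ otherwise. We claim that $\bf b$ agrees with $\sigma^z{\bf a}$ up to the end of stage $2P$ of $z$.

It suffices to compare $z$ with another candidate $y$. On any stage $\mu$ below the leading digit of a candidate, the value $a_i$ depends only on the base-$K$ digits $i_0,\ldots,i_{\mu+1}$. So if $y$ and $z$ agree in digits $0,\ldots,2P+1$, the two shifts agree through stage $2P$.

Otherwise let digit $m+1$ be the lowest in which they differ, so that $1\le m\le2P$. The shifts agree before stage $m$. That stage splits into intervals of length $K^m$, indexed by the value $e>z_m$ of digit $m$. Since $m\ge1$, the definition of $E$ gives the following for $y$, and likewise for $z$.
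\begin{itemize}
\item For $e\in\{1,3\}$, the interval contains a zero of $\bf a$ if and only if $y_{m+1}=0$ and $P\nmid m$.
\item For $e=2$, the values of $\bf a$ on the interval do not depend on $y_{m+1}$.
\item For $e=4$, the interval contains a zero if and only if $y_{m+1}=2$.
\end{itemize}
If $P\nmid m$, then $z_{m+1}=0$. The first interval has $e\in\{1,3\}$, and it contains a zero for $z$ but not for $y$. If $P\mid m$, then $z_{m+1}=2$. The intervals with $e\le3$ agree, and the one with $e=4$ contains a zero only for $z$. In both cases $\sigma^z{\bf a}<\sigma^y{\bf a}$, which proves the claim.

For $\varepsilon_0,\ldots,\varepsilon_{P-2}\in\{0,1\}$, let $j=5K^{P-1}+\sum_l\varepsilon_lK^l$. Fix $0\le l\le P-2$, and consider $z+jK^{P+1-l}$. No carries occur in this addition. The sum lies in stage $2P-l$ of $z$, and its digit $2P-l$ is $5$. All its lower digits are $0$ or $1$, except that digit $P+1$ is $2+\varepsilon_l$, and its last digit is $0$. So its representation is in $E$ exactly when $\varepsilon_l=0$. By the claim,
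\[
b_{jK^{P+1-l}}=\varepsilon_l .
\]
The $2^{P-1}$ integers $j$ are therefore pairwise inequivalent under the relation \eqref{nerode} for $\bf b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Apply Theorem~\ref{primes} to all primes up to $x$ other than $3$. By the prime number theorem, $\sum_i(p_i+1)\sim x^2/(2\log x)$ and $\log P\sim x$. So $n$ states allow $x=(1-o(1))\sqrt{n\log n}$. The upper bound is in Theorem~\ref{upper}.
\end{proof}

\section{Applications}\label{applications}

Theorem~\ref{upper} leads to an algorithm whose running time is polynomial in the worst-case size of its output.

A \emph{straight-line program} is a context-free grammar in Chomsky normal form that generates a single word. We use the following result of I, Nakashima, Inenaga, Bannai, and Takeda \cite[Section~3]{INIBT}: the position of the lexicographically least nonempty suffix of that word can be computed in time polynomial in the size of the grammar.

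\begin{theorem}
Fix $k$, and let $\bf a$ be given by a DFAO with $n$ states.
\begin{itemize}
\item[(a)] If the DFAO reads the most significant digit first, then $b_i$ can be computed in time polynomial in $n$ and $\log(i+2)$.
\item[(b)] For either convention, the minimal DFAO for $\bf b$ reading the least significant digit first can be computed in time $d^{O(n)}$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{orbit}. The pair $(u_{kj+e},u_{kj+e+1})$ is determined by $(u_j,u_{j+1})$ and $e$. So every factor of $\bf u$ of length two occurs at a position less than $k^{|A|^2}$. It follows that every factor of $\bf a$ of length $k^r$ occurs in the prefix $\Phi_{r+|A|^2+1}(u_0)$. This word has a straight-line program of size polynomial in $|A|$ and $r$.

Append to it a new letter larger than all the others. A suffix having the new letter among its first $k^r$ letters is larger than the factor of $\bf a$ of length $k^r$ at the same position. Hence the least suffix begins with the least factor of length $k^r$. In time polynomial in $|A|$ and $r$ we thus find $j$ such that
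\begin{equation}\label{occ}
b_i=a_{j+i}\qquad(0\le i<k^r).
\end{equation}
This proves (a).

For (b), put $T=|A|H(n)$, $S=2|D|T$, $\ell=k^{2S}$, and $r=2S+T+1$. Find $j$ satisfying \eqref{occ}, and write $j^{(\mu)}=\lfloor j/k^\mu\rfloor$. The preorder $\preceq_{\mu+1}$ is determined by $\preceq_\mu$ and is easily computed from it. By the pigeonhole principle we can find $m<m'\le T$ such that $u_{j^{(m)}}=u_{j^{(m')}}$ and the preorders $\preceq_m$ and $\preceq_{m'}$ coincide.

Let $\mu\in\{m,m'\}$. Since $(\ell+1)k^\mu\le k^r$, the word $u_{j^{(\mu)}}\cdots u_{j^{(\mu)}+\ell}$ has the least $\Phi_\mu$-image among the factors of $\bf u$ with the same length and first letter. So the two words obtained for $\mu=m$ and $\mu=m'$ are letterwise equivalent under $\preceq_m$.

Build a DFAO with states $(\mu,v,\varepsilon)$, where $0\le\mu<m'$, $v\in D$, and $\varepsilon\in\{0,1\}$. Such a state stands for the sequence $i\mapsto u_{j^{(\mu)}+\varepsilon+i}\,v$, and its output is the value at $i=0$. The initial state is $(0,\gamma,0)$. On reading $e\in\Sigma_k$, write
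\[
(j^{(\mu)}\bmod k)+\varepsilon+e=k\varepsilon'+e'\qquad(e'\in\Sigma_k),
\]
and move to $(\mu+1,M_{e'}v,\varepsilon')$, replacing $m'$ by $m$ if it appears as the first coordinate.

Whenever this replacement is made, the new vector is $M_w\gamma$ with $|w|\ge m$ and $|w|\equiv m\pmod{m'-m}$. So $\preceq_{|w|}$ coincides with $\preceq_m$, and equivalent letters have the same product with this vector. The replacement therefore does not affect the result on inputs less than $\ell$.

By \eqref{occ}, this DFAO computes $\bf b$ correctly on all input words of length at most $2S$. It has at most $S$ states, and by \eqref{size} so does the minimal DFAO for $\bf b$. Two such automata that agree on all words of length at most $2S$ are equivalent. It remains to minimize. Every step takes time polynomial in $S$ and $n$, and $S=d^{O(n)}$.
\end{proof}

\end{document}
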